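# Optimal control of quantum coherence of a two-component Bose-Einstein condensate via a driven impurity atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what a driven impurity atom can do to the quantum coherence of a two-component Bose-Einstein condensate (BEC). We consider many atoms and times short compared with the natural revival time. Under any control of the impurity, the coherences of all orders are those of a classical phase that can be steered at speed at most $\Lambda$, the difference of the two impurity-BEC couplings. When these couplings are matched to the collisional nonlinearities, pulses on one two-level atom realize every such steering. This gives the full operating range of the single-atom valve and the shortest time needed to switch off all orders together. A completely collapsed condensate can be revived at time $t\le\pi/\Lambda$ to the coherence $(\Lambda t+\sin\Lambda t)/\pi$, and no further. We also obtain the largest phase-locked coherence that the impurity can sustain, and the loss caused by unmatched couplings.

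## I. Introduction

Quantum coherence is a resource for quantum information and precision measurement [1]. Its control in a many-body system raises two questions: which values can be reached, and how quickly?

The two-component BEC is a natural setting for these questions. Its relative phase can be measured [2] and used for interferometry [3]. Collisions turn number fluctuations into phase fluctuations, so the coherence collapses long before its natural revival [4,5]. Driving the condensate itself can suppress this collapse [6].

Single impurity atoms offer another handle on a condensate [7,8]. Li and Kuang [9] showed that an undriven two-level impurity acts as a single-atom valve (SAV). It multiplies the $q$th-order coherence by the opening-closing degree

$$R_q=\sqrt{1-\sin^2(2\eta)\sin^2(q\Lambda t)},\tag{1}$$

where $\eta$ specifies its initial state. This valve can only attenuate, so it cannot undo a collapse. Moreover, $R_1=0$ forces $R_2=1$.

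In circuit QED, a driven qubit is known to cancel the Kerr effect of a cavity [10–12]. The closest result to ours is that of Fong and Lau [13]. They use quantum signal processing (QSP) to implement arbitrary number-dependent phases on a single mode exactly, in a time equal to $2\pi/\Lambda$ in our notation. QSP has also been applied to cross-Kerr terms [14], and a speed limit has been derived for parity mapping [15]. To our knowledge, the set of coherences reachable in a given time has not been determined. Here we determine it asymptotically, for all orders and all controls, with matching upper and lower bounds.

Section II introduces the model. In Sec. III we characterize the driven valve. In Sec. IV we find the optimal revival and the optimal sustained coherence. Section V summarizes the results and their limits.

## II. Two-component BEC model with a driven impurity

In this section we add a drive to the model of Ref. [9] and reduce its coherences to Poisson averages. With $\hbar=1$, $\hat n=a^\dagger a$, $\hat m=b^\dagger b$ and $\sigma_z=|1\rangle\langle1|-|0\rangle\langle0|$, the Hamiltonian is

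$$H=\omega_1\hat n+\omega_2\hat m+\chi_1\hat n^2+\chi_2\hat m^2+2\chi_{12}\hat n\hat m+(\sigma_z+1)(\lambda_1\hat n+\lambda_2\hat m)+H_c(t).\tag{2}$$

The control $H_c(t)$ includes the bare impurity splitting. It acts on the impurity and on any finite auxiliary system that is not coupled to the BEC. It may contain a bounded piecewise continuous drive and finitely many instantaneous pulses.

A *protocol* is a choice of $H_c$ and of an initial state $u_0$ for the controlled system. Measurement, reset and feedback without postselection are included by unitary dilation. The BEC starts in the coherent state $|\alpha\rangle|\beta\rangle$, with $\alpha,\beta>0$ and $N=\alpha^2+\beta^2$. We set $\Delta\lambda=\lambda_1-\lambda_2$ and assume $\Lambda=|\Delta\lambda|>0$.

Both atom numbers are conserved. In the sector $|n,m\rangle$, apart from a phase, the controlled system is in the state $u_t(\lambda_1n+\lambda_2m)$, where

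$$i\partial_tu_t(x)=[x\sigma_z+H_c(t)]u_t(x).\tag{3}$$

From now on, $n$ and $m$ are independent Poisson variables with means $\alpha^2$ and $\beta^2$. Define

$$\kappa_1=2(\chi_1-\chi_{12}),\qquad \kappa_2=2(\chi_{12}-\chi_2),$$

$$X=\lambda_1n+\lambda_2m,\qquad V=\kappa_1(n-\alpha^2)+\kappa_2(m-\beta^2).$$

The operator $b^{\dagger q}a^q$ connects $|n+q,m\rangle$ to $|n,m+q\rangle$. Summing over these pairs gives

$$\langle b^{\dagger q}a^q\rangle=(\alpha\beta)^qe^{-iq\Omega t-iq^2(\chi_1-\chi_2)t}g_q(t),$$

$$g_q(t)=\mathbb E\left[e^{-iqVt}\langle u_t(X+q\lambda_2)|u_t(X+q\lambda_1)\rangle\right],\tag{4}$$

with $\Omega=\omega_1-\omega_2+\Delta\lambda+\kappa_1\alpha^2+\kappa_2\beta^2$. Thus $|g_q|$ is the $q$th-order coherence of Ref. [9] divided by its initial value. Without a drive, the overlap in Eq. (4) is independent of $X$ and has modulus (1).

We write $\Gamma^2=\operatorname{Var}V=\kappa_1^2\alpha^2+\kappa_2^2\beta^2$, $s^2=\operatorname{Var}X$ and $\bar\lambda=|\lambda_1|+|\lambda_2|$. For a time window $[0,T]$, our small parameter is

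$$\varepsilon=\frac1\alpha+\frac1\beta+(|\kappa_1|+|\kappa_2|)T.\tag{5}$$

The collapse rate $\Gamma$ grows as $\sqrt N$, so small $\varepsilon$ allows $\Gamma T$ to be arbitrarily large.

The couplings are called *matched* if $(\kappa_1,\kappa_2)=r(\lambda_1,\lambda_2)$ for some real $r$. This is one condition on the scattering lengths. It means that the impurity senses the same combination of atom numbers that causes the collapse.

We need two facts about the Poisson probabilities $p_n$. First,

$$\sum_n|p_n-p_{n-1}|=\mathbb E|1-n/\alpha^2|\le1/\alpha.\tag{6}$$

Hence $p_n\le1/\alpha$, and shifting $n$ by $j$ changes the mean of a function bounded by one by at most $|j|/\alpha$.

Second, $W=(n-\alpha^2)/\alpha$ satisfies $\mathbb E[Wf(W)]=\alpha\mathbb E[f(W+1/\alpha)-f(W)]$. Therefore $|\mathbb E[f'(W)-Wf(W)]|\le\|f''\|_\infty/2\alpha$. For a 1-Lipschitz test function, the solution of Stein's equation has $\|f''\|_\infty\le2$ [16]. So $W$ is within $L^1$ Wasserstein distance $1/\alpha$ of a standard normal variable. Treating $m$ independently in the same way, we can couple $(n,m)$ to a standard normal variable $Z$ with

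$$T\,\mathbb E|V-\Gamma Z|\le(|\kappa_1|+|\kappa_2|)T\le\varepsilon.\tag{7}$$

## III. Driven single-atom valve of quantum coherence

In this section we show that the driven valve is equivalent to a classical steering problem, and we use this to find its operating range.

A *steering path* is a random real function $S(t)$, arbitrarily correlated with $Z$, such that $S(0)=0$ and $|S(t)-S(t')|\le\Lambda|t-t'|$. Its coherences are

$$\gamma_q(t)=\mathbb E\,e^{-iq[\Gamma Zt+S(t)]}.\tag{8}$$

**Theorem 1.**

(i) For any couplings and any protocol, there is a steering path such that, for all $q\ge1$ and $t\le T$,

$$|g_q(t)-\gamma_q(t)|\le6q\,\varepsilon^{1/2}.\tag{9}$$

(ii) Let the couplings be matched. For any steering path and any times $0<t_1<\dots<t_J\le T$, there is a pulse sequence on the two-level impurity alone such that, for all $q\ge1$ and all $i$,

$$|g_q(t_i)-\gamma_q(t_i)|\le43\,qJ\,\varepsilon^{1/4}.\tag{10}$$

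*Proof of (i).* We turn Eq. (3) into a Dirac-type equation on the circle and use its finite propagation speed. The link between continuity equations and speed limits is known [17,18].

The claim is trivial for $\varepsilon>1$. Otherwise put $M=\lceil\varepsilon^{-1/2}\rceil$ and $h_j\propto(M-|j|)_+$, where $y_+=\max(y,0)$, normalized so that $\sum_jh_j^2=1$. Then

$$\sum_j(h_{j+1}-h_j)^2=\frac6{2M^2+1}\le\frac3{M^2},\qquad 0\le1-\sum_jh_jh_{j+q}\le\min\Big\{1,\frac{3q^2}{2M^2}\Big\}.\tag{11}$$

For each $x$, define

$$\Psi_x(\varphi,t)=(2\pi)^{-1/2}\sum_jh_je^{ij\varphi}u_t(x+j\Delta\lambda).$$

Then $\rho_x=\|\Psi_x\|^2$ is a probability density on the circle. Equation (3) gives $i\partial_t\Psi_x=[\sigma_z(x-i\Delta\lambda\,\partial_\varphi)+H_c]\Psi_x$, and hence

$$\partial_t\rho_x+\partial_\varphi\big(\Delta\lambda\langle\Psi_x|\sigma_z|\Psi_x\rangle\big)=0.\tag{12}$$

The control has dropped out, and pulses leave $\rho_x$ unchanged. The current is at most $\Lambda\rho_x$ in modulus.

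The superposition principle [19, Theorem 8.2.1] states that a weakly continuous probability solution of a continuity equation with bounded velocity is the family of time marginals of a random integral curve. We apply it to the unit circle in $\mathbb R^2$. It gives a random $\Lambda$-Lipschitz angle $\varphi_x(t)$ with density $\rho_x(\cdot,t)$. Set $S(t)=\varphi_X(t)-\varphi_X(0)$.

Let $f(n,m)$ be the expression inside the expectation in Eq. (4), defined for all integers $n,m$. Computing the Fourier coefficient of $\rho_X$ gives

$$\mathbb E\,e^{-iq[Vt+\varphi_X(t)]}=\sum_jh_jh_{j+q}\,e^{iqt[\kappa_1j-\kappa_2(j+q)]}\,\mathbb Ef(n+j,m-j-q).$$

Only terms with $|j|,|j+q|<M$ contribute. By Eqs. (5) and (6), the factor multiplying $h_jh_{j+q}$ is within $qM\varepsilon$ of $g_q$. By Eq. (11), the sum is therefore within $qM\varepsilon+\sqrt{3/2}\,q/M$ of $g_q$.

At $t=0$ we have $\mathbb E|e^{i\varphi_X(0)}-1|^2=\sum_j(h_{j+1}-h_j)^2$. Replacing $\varphi_X(t)$ by $S(t)$ thus costs at most $\sqrt3\,q/M$. Replacing $V$ by $\Gamma Z$ costs at most $q\varepsilon$, by Eq. (7). The total is at most $q(M\varepsilon+3/M+\varepsilon)\le6q\varepsilon^{1/2}$. ∎

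*Proof of (ii).* We divide the range of $X$ into blocks, assign one path to each block, and imprint all these paths with one pulse sequence. Put

$$\delta=\varepsilon^{1/4},\qquad w=\delta/\bar\lambda,\qquad \ell=\bar\lambda/\delta^2.$$

We may assume $q\delta\le1$, since Eq. (10) is otherwise trivial.

*Step 1: the blocks.* Divide the real line into intervals $B$ of length $\ell$. Let $B(X)$ be the block containing $X$, and let $D$ be the distance from $X$ to the nearest endpoint. Put $e(D)=\min\{1,(wD-1)_+^{-3/2}\}$.

For a uniformly random offset of the grid, $D$ is uniform on $[0,\ell/2]$, so the mean of $e(D)$ is at most $8/(w\ell)=8\delta$. Fix an offset for which $\mathbb E\,e(D)\le8\delta$.

Let $I$ be the union of the blocks that meet $|x-\mathbb EX|\le s\delta^{-1/2}$. Chebyshev's inequality gives $\Pr(X\notin I)\le\delta$.

Suppose $|\lambda_1|\ge|\lambda_2|$; the other case is symmetric. Given $m$, the event $X\in B$ allows at most $3\delta^{-2}$ values of $n$. Hence $\Pr(X\in B)\le3\delta^2$ by Eq. (6).

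*Step 2: the paths.* Couple $Z$ to $(n,m)$ as in Eq. (7), and draw $S$ from its conditional law given $Z$. Independently for each block, draw a path $S_B$ from the conditional law of $S$ given $X\in B$. For blocks of probability zero, take $S_B=0$. For fixed draws, define

$$Y_{qi}=\mathbb E\,e^{-iq[Vt_i+S_{B(X)}(t_i)]}.$$

Matching gives $V=r(X-\mathbb EX)$, so $Vt_i$ varies by at most $|r|\ell T\le\delta^2$ within a block. The mean of $Y_{qi}$ over the draws is thus within $q\delta^2+q\varepsilon\le2q\delta$ of $\gamma_q(t_i)$. Its variance is at most $\sum_B\Pr(X\in B)^2\le3\delta^2$.

It follows that $\sum_{i,q}q^{-2}\operatorname{Var}Y_{qi}\le5J\delta^2$. Some choice of the draws therefore satisfies, for all $q$ and $i$,

$$|Y_{qi}-\gamma_q(t_i)|\le2q\delta+q\sqrt{5J}\,\delta\le5qJ\delta.\tag{13}$$

We fix this choice.

*Step 3: the pulses.* We use the generalized QSP theorem [20], a form of the Shinnar–Le Roux construction [21]. It states the following. If a polynomial $\Pi$ of degree at most $d$ obeys $|\Pi|\le1$ on the unit circle, there are qubit unitaries $U_0,\dots,U_d$ with

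$$\langle0|U_d\,\mathrm{diag}(z,1)\,U_{d-1}\cdots\mathrm{diag}(z,1)\,U_0|0\rangle=\Pi(z).$$

Work in the frame rotating with the bare impurity splitting. Free evolution for a time $\tau/d$ is then $e^{-ix\tau/d}\mathrm{diag}(z,1)$, with $z=e^{2ix\tau/d}$. For even $d$, a sequence of duration $\tau$ can therefore realize $\langle0|U(x)|0\rangle=P(x)$ for any trigonometric polynomial with $|P|\le1$ and frequencies in $(2\tau/d)\mathbb Z\cap[-\tau,\tau]$.

As in Ref. [13], we build $P$ from positive kernels. Here each kernel covers a whole block and carries its own frequency. The function

$$K(x)=\frac{3w}{2\pi}\Big(\frac{\sin wx}{wx}\Big)^4$$

has integral one and spectrum in $[-4w,4w]$. It satisfies $\int_{|x|>y}K\le(wy)^{-3}$. Put $W_B=K*\mathbf 1_B$.

Consider the $i$th time interval, of length $\tau=t_i-t_{i-1}$, with $t_0=0$. First suppose $\tau\ge4w$. Let $k_B$ be the point of $[-\tau+4w,\tau-4w]$ nearest to $[S_B(t_i)-S_B(t_{i-1})]/\Delta\lambda$. Choose the smallest even $d$ with $L=\pi d/\tau\ge|I|$, and set

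$$P(x)=\sum_{l\in\mathbb Z}\sum_{B\subset I}W_B(x+lL)\,e^{-ik_B(x+lL)}.\tag{14}$$

The translates $I-lL$ do not overlap, so the nonnegative weights sum to at most one and $|P|\le1$. Each function $W_B(x)e^{-ik_Bx}$ has spectrum in $[-\tau,\tau]$. Its periodization therefore has only the allowed frequencies, and $P$ is realizable. For every $B\subset I$,

$$\big\|U(x)|0\rangle-e^{-ik_Bx}|0\rangle\big\|^2=2-2\operatorname{Re}[e^{ik_Bx}P(x)]\le4[1-W_B(x)].\tag{15}$$

If $\tau<4w$, use a spin echo, for which $U(x)=1$, and set $k_B=0$. The inequality (15) still holds. In both cases, $\Delta\lambda k_B$ differs from the increment of $S_B$ by at most $4w\Lambda\le4\delta$.

*Step 4: the error.* Start in $|0\rangle$ and concatenate the $J$ sequences. Suppose $X\in B\subset I$. Since $q\bar\lambda\le1/w$, both points $x=X+q\lambda_{1,2}$ satisfy $\sqrt{1-W_B(x)}\le e(D)$.

Telescoping Eq. (15) shows that $u_{t_i}(x)$ is within $2Je(D)$ of $e^{-i\bar k_Bx}|0\rangle$, where $\bar k_B$ is the sum of the first $i$ values of $k_B$. The overlap in Eq. (4) is then within $4Je(D)+4qJ\delta$ of $e^{-iqS_B(t_i)}$. Averaging over $X$ gives

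$$|g_q(t_i)-Y_{qi}|\le32J\delta+4qJ\delta+2\delta\le38qJ\delta.$$

Together with Eq. (13), this proves Eq. (10). ∎

Since $s\ge\bar\lambda/2\varepsilon$, we have $|I|\le6s\delta^{-1/2}$, so the construction uses $O(\bar\lambda T\sqrt N\,\varepsilon^{-1/8}+J)$ pulses.

It also controls the intermediate times. By Eqs. (3), (4) and (8), both $g_q$ and $\gamma_q$ change at a rate of at most $q(\Gamma+\Lambda)$. Taking $t_i=iT/J$ gives

$$\sup_{t\le T}|g_q(t)-\gamma_q(t)|\le q\big[43J\varepsilon^{1/4}+(\Gamma+\Lambda)T/J\big].\tag{16}$$

For $J\sim\varepsilon^{-1/8}$, this vanishes as $\varepsilon\to0$ at fixed $\Gamma T$ and $\Lambda T$. Auxiliary systems, measurement and feedback therefore give no advantage in this limit.

We now read off the operating range at a single time. Put $\sigma=\Gamma t$ and $\theta=\Lambda t$. Then $S(t)$ can be any random variable with $|S|\le\theta$. The reachable phase distributions thus form the ball of radius $\theta$, in the $\infty$-Wasserstein distance, around the wrapped Gaussian of width $\sigma$. Let $[y]$ denote the distance from $y$ to $2\pi\mathbb Z$, and define

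$$F_+(\sigma,\theta)=\mathbb E\cos\big(([\sigma Z]-\theta)_+\big),\qquad F_-(\sigma,\theta)=\mathbb E\cos\big(\min\{[\sigma Z]+\theta,\pi\}\big).\tag{17}$$

**Corollary 1.**

(a) The reachable values of $|\gamma_q(t)|$ fill the interval

$$\max\{0,F_-(q\sigma,q\theta)\}\le|\gamma_q(t)|\le F_+(q\sigma,q\theta).\tag{18}$$

(b) All orders can vanish together if and only if

$$\theta\ge\theta_{\rm off}(\sigma)=\max_{0\le y\le\pi}\big\{\pi\Pr([\sigma Z]\le y)-y\big\}.\tag{19}$$

(c) For $\theta\ge\pi$, the $\gamma_q(t)$ can be the Fourier coefficients of any probability distribution on the circle.

*Proof.* (a) By rescaling, take $q=1$. Optimizing $S$ for each $Z$ gives

$$\max_S\operatorname{Re}(e^{i\phi}\gamma_1)=\mathbb E\cos\big(([\sigma Z-\phi]-\theta)_+\big).$$

This is the convolution on the circle of two even functions that are nonincreasing on $[0,\pi]$. For the wrapped Gaussian, monotonicity follows from Jacobi's triple product. Each function is a constant plus a positive mixture of indicators of centered arcs, and two arcs overlap most when they are concentric. The maximum is therefore at $\phi=0$, where it equals $F_+$.

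Likewise, the minimum of $\operatorname{Re}\gamma_1$ is $F_-$. The set of reachable $\gamma_1$ is convex and invariant under complex conjugation. It therefore contains the real interval $[F_-,F_+]$, which proves (a).

(b) All orders vanish exactly when $\sigma Z+S$ is uniform modulo $2\pi$. Put $G(y)=\Pr([\sigma Z]\le y)$. Uniformity and $|S|\le\theta$ imply $G(y)\le(y+\theta)/\pi$, which is Eq. (19).

Conversely, for $\sigma>0$ the function $G$ is concave, so $\pi G(y)\ge y$. The map $\varphi\mapsto\operatorname{sgn}(\varphi)\,\pi G(|\varphi|)$ on $(-\pi,\pi]$ sends the wrapped Gaussian to the uniform law. It moves no point by more than $\theta_{\rm off}$. For $\sigma=0$ we have $\theta_{\rm off}=\pi$, and a uniform $S$ suffices.

(c) Any two points of the circle are within distance $\pi$. ∎

For comparison, the undriven valve covers only the interval $e^{-q^2\sigma^2/2}[\,|\cos q\theta|,1\,]$ as $\varepsilon\to0$. The driven valve can exceed the impurity-free coherence by an arbitrarily large factor.

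It also closes sooner. Equation (1) first vanishes at $q\theta=\pi/2$, whereas $F_-(q\sigma,\pi/2)<0$ for every $\sigma>0$. Part (b) provides a switch-off of all orders, which Eq. (1) excludes. Part (c) includes filters that pass only the multiples of a chosen order.

The upper end of Eq. (18) holds with a smaller error than Eq. (9) gives, by a triangle inequality of the kind used in Ref. [15]. Equation (3) implies $\|\partial_xu_t\|\le t$. The two vectors $u,u'$ in Eq. (4) are therefore at angle at most $q\theta$ on the real unit sphere. The angle between $u$ and $e^{iy}u$ is $[y]$, so

$$\operatorname{Re}\big(e^{-iy}\langle u|u'\rangle\big)\le\cos\big(([y]-q\theta)_+\big).$$

Using Eq. (7) and the proof of (a), we obtain for every protocol, all couplings and all $N$,

$$|g_q(t)|\le F_+(q\Gamma t,q\Lambda t)+q(|\kappa_1|+|\kappa_2|)t.\tag{20}$$

We next remove the matching condition. Put $X_0=X-\mathbb EX$ and $r=\operatorname{Cov}(V,X)/s^2$. The collapse rate splits as $\Gamma^2=\Gamma_\parallel^2+\Gamma_\perp^2$, where

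$$\Gamma_\parallel=|r|s,\qquad\Gamma_\perp=\alpha\beta\,|\kappa_1\lambda_2-\kappa_2\lambda_1|/s.\tag{21}$$

Let $g_q^\parallel$ be Eq. (4) with $V$ replaced by $rX_0$. It is the coherence of a matched system under the same protocol.

**Theorem 2.** Fix $\lambda_1,\lambda_2,T,\alpha/\beta$ and $q$, and let $\varepsilon\to0$. Uniformly over all protocols and all $t\le T$,

$$g_q(t)-e^{-q^2\Gamma_\perp^2t^2/2}\,g_q^\parallel(t)\to0.\tag{22}$$

*Proof.* Continuous drives are Trotter limits of pulse sequences, so it suffices to treat pulses. The overlap in Eq. (4), as a function of $X$, is then a finite sum of exponentials with frequencies in $[-2T,2T]$. It is bounded by one.

Choose an even Schwartz function $Q$ whose Fourier transform is one on $[-2T,2T]$ and zero outside $[-3T,3T]$. Convolution with $Q$ reproduces the overlap. Write $\mathcal D=e^{-q^2\Gamma_\perp^2t^2/2}$. The modulus of the left side of Eq. (22) is then at most $\|\mu\|_1$, where

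$$\mu(x)=\mathbb E\big[(e^{-iqVt}-\mathcal De^{-iqrX_0t})\,Q(x-X_0)\big].$$

This function does not depend on the protocol.

We have $\int|x||\mu|\,dx=O(s)$. Splitting the integral at $|x|=Rs$ gives $\|\mu\|_1\le(2Rs)^{1/2}\|\mu\|_2+O(1/R)$ for any $R>0$. It therefore suffices to show that $s\|\mu\|_2^2\to0$.

Since $|r|\le\Gamma/s$, both $r$ and $y_i=\kappa_i-r\lambda_i$ are $O(\varepsilon)$. Put $\zeta_i=k\lambda_i+qty_i$ and

$$\Phi(k)=\mathbb E\,e^{-ikX_0-iqt(V-rX_0)}=\exp\big[\alpha^2(e^{-i\zeta_1}-1+i\zeta_1)+\beta^2(e^{-i\zeta_2}-1+i\zeta_2)\big].$$

Let $\Phi_0$ be the same expression with $y_i=0$. After Plancherel's theorem and a shift of $k$ by $qrt$, it remains to prove

$$s\int_{|k|\le4T}|\Phi-\mathcal D\Phi_0|^2\,dk\to0.$$

Only finitely many $k_*$ in this range have both $k_*\lambda_i\in2\pi\mathbb Z$. Outside fixed small neighborhoods of these points, $\Phi$ and $\Phi_0$ are exponentially small in $N$. Translation by $k_*$ multiplies both functions by the same phase, so we need only consider $k_*=0$.

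There, with $z=ks$, the identity $\operatorname{Cov}(X,V-rX_0)=0$ gives

$$\mathcal A:=\alpha^2\zeta_1^2+\beta^2\zeta_2^2=z^2+q^2\Gamma_\perp^2t^2.$$

Both $|\Phi|$ and $\mathcal D|\Phi_0|$ are at most $e^{-2z^2/\pi^2}$, because $1-\cos\zeta\ge2\zeta^2/\pi^2$ for $|\zeta|\le\pi$. At fixed $z$ the $\zeta_i$ tend to zero, so both $\Phi$ and $\mathcal D\Phi_0$ equal $\exp[-\tfrac12\mathcal A(1+o(1))]$. Their difference tends to zero uniformly in $\mathcal A\ge0$. Dominated convergence completes the proof. ∎

The matched system has a small parameter of order $\varepsilon$, so Theorem 1 applies to it. In this limit, the reachable coherences for arbitrary couplings are those of Eq. (8), with $\Gamma$ replaced by $\Gamma_\parallel$, multiplied by $\mathcal D$. In particular,

$$\sup_{\rm protocols}|g_q(t)|=e^{-q^2\Gamma_\perp^2t^2/2}\,F_+(q\Gamma_\parallel t,q\Lambda t)+o(1).\tag{23}$$

No control recovers the part of the collapse described by $\Gamma_\perp$.

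## IV. Impurity-induced revival and locking of quantum coherence

In this section we take matched couplings and study the long-time coherence, $\Gamma t\gg1$. We first find the best revival at a chosen time, and then the best coherence that can be sustained.

As $\sigma\to\infty$, the variable $[\sigma Z]$ becomes uniform on $[0,\pi]$. The undriven coherence then vanishes for every $\eta$. In contrast, Eq. (17) and Theorem 1 give, as $\varepsilon\to0$ and $\Gamma t\to\infty$,

$$\sup_{\rm protocols}|g_q(t)|\to\frac{q\Lambda t+\sin(q\Lambda t)}{\pi},\qquad q\Lambda t\le\pi.\tag{24}$$

At $\Lambda t=\pi/2$, where the undriven valve first closes, the driven one can restore a fraction $1/2+1/\pi\approx0.82$ of the initial first-order coherence.

For every $\sigma>0$, we have $F_+(\sigma,\theta)=1$ exactly when $\theta\ge\pi$. The minimum time for a full revival is therefore

$$t_{\rm rev}=\pi/\Lambda.\tag{25}$$

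At this time all orders can be restored together, by Corollary 1(c). It is half the duration of the gate in Ref. [13]. That gate is exact and works for arbitrary input states, whereas Eq. (25) concerns the coherences in the limit $\varepsilon\to0$.

To describe sustained coherence, we average $\operatorname{Re}g_q$ over time. This quantity is large only when the relative phase stays locked to the frame used in Eq. (4). Define $c(y)=1$ for $0\le y\le1$. For $y>1$, define

$$c(y)=\cos\psi,\qquad \tan\psi-\psi=\frac\pi2(y-1),\qquad0<\psi<\frac\pi2.\tag{26}$$

Put $\bar c=\mathbb E\,c(\Gamma|Z|/\Lambda)$.

**Theorem 3.** For every order $q$ and every protocol,

$$\frac1T\int_0^T\operatorname{Re}g_q\,dt\le\bar c+\frac{\pi}{2q\Lambda T}+6q\varepsilon^{1/2}.\tag{27}$$

As $\varepsilon\to0$ at fixed $\Gamma T$ and $\Lambda T$, pulse sequences on the impurity attain at least $\bar c-\pi/(2q\Lambda T)-o(1)$.

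*Proof.* By Eqs. (9) and (16), it suffices to treat steering paths. Rescaling $\Gamma$ and $\Lambda$ by $q$ reduces the problem to $q=1$. Fix $v=\Gamma Z$; by symmetry we may take $v\ge0$. The phase $\varphi(t)=vt+S(t)$ starts at zero and has velocity in $[v-\Lambda,v+\Lambda]$.

If $v\le\Lambda$, the choice $S=-vt$ holds $\cos\varphi=1$, which is optimal.

If $v>\Lambda$, put $c=c(v/\Lambda)=\cos\psi$. Define $A$ by $A(0)=0$ and

$$A'(\varphi)=\begin{cases}(c-\cos\varphi)/(v-\Lambda),&[\varphi]<\psi,\\ (c-\cos\varphi)/(v+\Lambda),&[\varphi]\ge\psi.\end{cases}$$

Equation (26) is equivalent to

$$\frac{\sin\psi-\psi c}{v-\Lambda}=\frac{\sin\psi+(\pi-\psi)c}{v+\Lambda},$$

which says that $A$ is $2\pi$-periodic. The common value of the two sides is $\max|A|$. It is at most $\pi/2\Lambda$, because $\sin\psi+(\pi-\psi)\cos\psi\le\pi$.

Every admissible velocity satisfies $A'(\varphi)\dot\varphi\le c-\cos\varphi$. Integration gives

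$$\frac1T\int_0^T\cos\varphi\,dt\le c-\frac{A(\varphi(T))}{T}.$$

Equality holds for the path with $\dot\varphi=v-\Lambda$ when $[\varphi]<\psi$ and $\dot\varphi=v+\Lambda$ otherwise. Averaging over $Z$ proves both claims. ∎

Thus $\bar c$ is the optimal long-time average when $\varepsilon\to0$ is taken first and $T\to\infty$ afterwards. The undriven valve gives zero in the same limit whenever $\Gamma>0$.

The optimal path pins the phase in the number sectors with $|v|\le\Lambda$, so $\bar c\ge\operatorname{erf}(\Lambda/\sqrt2\,\Gamma)$. In the other sectors the phase must wind, and the impurity makes it linger near zero. Since $c(y)=2/\pi y+O(y^{-2})$ for large $y$, these sectors dominate at weak coupling:

$$\bar c=\Big(\frac2\pi\Big)^{3/2}\frac\Lambda\Gamma\ln\frac\Gamma\Lambda+O\Big(\frac\Lambda\Gamma\Big),\qquad\Lambda\ll\Gamma.\tag{28}$$

The value $\bar c$ is the same for every order, although the optimal path depends on the order.

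## V. Summary and conclusion

We have characterized the coherences that one driven impurity can produce in a two-component BEC. For matched couplings and $\varepsilon\to0$, they are exactly those of a classical phase steered at speed at most $\Lambda$. This replaces the attenuation factor (1) by the full range (18), and it fixes the minimum times for a switch-off of all orders and for a full revival. It also gives the optimal partial revival (24) and the optimal sustained coherence $\bar c$. Unmatched couplings add the unavoidable factor in Eq. (22).

These results hold within the lossless two-mode model, with pulses treated as instantaneous. The upper bound (20) is quantitative at realistic atom numbers. The estimate (10) proves attainability as $\varepsilon\to0$, but it is too weak to certify a given accuracy at $N\sim10^5$, and Theorem 2 gives no rate. The optimum at times comparable to the natural revival time, and the optimum under a bounded drive amplitude, remain open.
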